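\documentclass[11pt]{article}
\usepackage{times,amsmath,amsfonts,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\Besov}{\Theta_{p,q}^\alpha(C)}

\begin{document}

\begin{center}
{\Large\bf A short proof of exact rate adaptation\\ in some linear inverse problems}

\vskip.15in
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Johnstone and Paul determined the minimax rates over Besov bodies for linear
inverse problems with a wavelet-vaguelette decomposition, and showed that a
level-wise penalized least squares estimator attains all of them. We give a
short, self-contained proof of their theorem. The upper bound comes from the
triangle inequality, a union bound and a linear majorant of the penalty. The
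lower bounds in the dense, sparse and critical regimes all come from one
application of the Cauchy--Schwarz inequality. The proof also removes the
hypothesis $\alpha+\beta>1/p$, with no change to the estimator.
\end{abstract}

\section{Introduction}\label{sec:introduction}

This paper concerns the estimation of a function $f$ from the indirect
observations
\[
Y_\epsilon(dt)=(Kf)(t)\,dt+\epsilon W(dt),\qquad t\in[0,1],
\]
where $W$ is Brownian motion and the linear operator $K$ has a
wavelet-vaguelette decomposition (WVD) in the sense of \citet{Donoho95}. A WVD
supplies an orthonormal wavelet basis $\{\psi_{jk}\}$, a Riesz system
$\{u_{jk}\}$, and numbers $\kappa_j\asymp 2^{-\beta j}$ with
$K^*u_{jk}=\kappa_j\psi_{jk}$. The known index $\beta\geq0$ measures
ill-posedness. Put $\theta_{jk}=\langle f,\psi_{jk}\rangle$ and
$y_{jk}=\kappa_j^{-1}\int u_{jk}\,dY_\epsilon$. Then
\begin{equation}\label{eq:model}
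y_{jk}=\theta_{jk}+\epsilon_jz_{jk},\qquad
\epsilon_j=2^{\beta j}\epsilon,\qquad k=1,\ldots,2^j,\quad j\geq0,
\end{equation}
where $z$ is a centered Gaussian sequence and, for some
$0<\Xi_0\leq1\leq\Xi_1<\infty$,
\begin{equation}\label{eq:frame}
\Xi_0I\leq\operatorname{Cov}(z)\leq\Xi_1I
\end{equation}
as quadratic forms on finitely supported sequences. Only (\ref{eq:model}) and
(\ref{eq:frame}) are used below. With $\|\cdot\|$ the $\ell_2$ norm, the minimax
risk over a set $\Theta$ is
\[
R_N(\Theta,\epsilon)=\inf_{\widetilde\theta}\sup_{\theta\in\Theta}
\E_\theta\|\widetilde\theta-\theta\|^2 .
\]

\citet[Theorem 3.1]{JohnstoneP14} found the exact order of $R_N$, logarithmic
factors included, when $\Theta$ is a Besov body $\Besov$. They also constructed a
penalized estimator that attains this order without using $\alpha$, $p$, $q$ or
$C$. Our aim is a simpler proof of both assertions, for the same estimator and
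the same range of tuning constants. The precise statement is Theorem
\ref{thm:main}.

Among earlier results, \citet{Donoho95} obtained the optimal rate in the dense
regime when the Besov parameters are known. \citet{Cai02},
\citet{JohnstoneKPR04} and \citet{CavalierR07} gave adaptive estimators that are
optimal up to logarithmic factors. The proof of \citet{JohnstoneP14} draws on
several parts of \citet{Johnstone2013}. For the upper bound it quotes a model
selection oracle inequality, maximizes the ideal risk over $\ell_p$ balls in
several zones, and follows the maximum from level to level. The critical regime
needs a further optimization. For the lower bound it quotes the sharp asymptotics
of the minimax risk over $\ell_p$ balls. In the critical regime it also uses
conditioned priors and binomial large deviations, following
\citet{DonohoJKP97}.

We avoid this machinery in three ways. First, the estimator is a coordinate
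projection, so its loss can be bounded by the triangle inequality alone. Second,
we majorize the penalty by an affine function of the model size. The risk bound
then becomes a sum over coordinates, and the three regimes correspond to a
geometric sequence that decreases, increases or stays constant. Third, we prove a
nonasymptotic lower bound from the second moment of a one-dimensional likelihood
ratio. It applies to any number of levels at once, and so covers all three
regimes.

Several ingredients are borrowed. The weighted union bound over models is that of
\citet{BirgeM01}; see \citet{MassartR25} for a recent exposition. We sum the
weights as \citet{JohnstoneP14} do. The comparison thresholds, proportional to
$\sqrt{(j-\ell)_+}$, and the standard way of summing their risk over a Besov body
go back to \citet{DelyonJ96}; see \citet{Willer05} for deconvolution. The prior
with one spike in each of several independent blocks appears in
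\citet[Section 8.6]{Johnstone2013} and \citet{MukherjeeJ15}. Our use of the
Cauchy--Schwarz inequality is in the tradition of \citet{ChapmanR51} and
\citet{BrownL96}. The comparison with white noise, and the numbers and heights of
the spikes, follow \citet{JohnstoneP14}.

\textbf{Outline of the paper.} \
Section \ref{sec:one_level} describes the estimator at one level. Section
\ref{sec:besov} assembles the levels and states the theorem. Sections
\ref{sec:upper} and \ref{sec:lower} prove the upper and lower bounds. The proofs
do not rely on any of the works cited above.

\section{The penalized estimator at a single level}\label{sec:one_level}

Consider an observation in $\mathbb{R}^n$,
\begin{equation}\label{eq:one_level}
y=\theta+\epsilon z,\qquad z\sim N(0,\Sigma),
\end{equation}
where $\Sigma$ is positive definite with largest eigenvalue $\xi\leq\Xi_1$. Two
tuning constants,
\[
\zeta>1\qquad\mbox{and}\qquad\nu>e^{1/(1+2\beta)},
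\]
are fixed throughout. Given $\bar\nu\geq\nu$, set $\pen(0)=0$ and, for
$1\leq k\leq n$,
\begin{equation}\label{eq:penalty}
\pen(k)=\zeta\xi k\bigl(1+\sqrt{2L_k}\bigr)^2,\qquad
L_k=(1+2\beta)\log(\bar\nu n/k).
\end{equation}
If $N(\mu)$ counts the nonzero entries of $\mu$, the estimator is
\begin{equation}\label{eq:estimator}
\widehat\theta=\arg\min_{\mu\in\mathbb{R}^n}
\bigl\{\|y-\mu\|^2+\epsilon^2\pen(N(\mu))\bigr\}.
\end{equation}

For $J\subset\{1,\ldots,n\}$, let $x_J$ be the vector that equals $x$ on $J$ and
$0$ elsewhere, and write $\pen(J)$ for $\pen(|J|)$. Almost surely no entry of $y$
is zero, and then $y_J$ is the best choice of $\mu$ with support $J$. Hence
$\widehat\theta=y_{\widehat J}$ for a random set $\widehat J$ satisfying
\begin{equation}\label{eq:optimality}
\|y_{\widehat J^c}\|^2+\epsilon^2\pen(\widehat J)
\leq\|y_{S^c}\|^2+\epsilon^2\pen(S)
\qquad\mbox{for all }S\subset\{1,\ldots,n\}.
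\end{equation}

\section{Besov bodies and the minimax rates}\label{sec:besov}

Let $0<p,q\leq\infty$, $C>0$ and $\alpha>(1/p-1/2)_+$. Put
$a=\alpha+1/2-1/p>0$ and $\theta_j=(\theta_{jk})_{k=1}^{2^j}$. The Besov body is
\[
\Besov=\Bigl\{\theta:\
\bigl\|\bigl(2^{aj}\|\theta_j\|_p\bigr)_{j\geq0}\bigr\|_q\leq C\Bigr\}.
\]

In model (\ref{eq:model}), the estimator $\widehat\theta$ of \citet{JohnstoneP14}
applies (\ref{eq:estimator}) to each $y_j$, $j\geq1$. It uses $n=2^j$, noise
level $\epsilon_j$, $\Sigma=\operatorname{Cov}(z_j)$, and $\bar\nu=\nu_j$, where
\begin{equation}\label{eq:nu}
\nu_j=\nu\,[1+(j-j_\epsilon)_+]^2,\qquad j_\epsilon=\log_2\epsilon^{-2}.
\end{equation}
At level $0$ it takes $\widehat\theta_0=y_0$. Leaving any other fixed number of
coarse levels unpenalized costs $O(\epsilon^2)$ and does not affect the argument.

The rate depends on the sign of
\[
\rho=\alpha-(2\beta+1)(1/p-1/2)=a+\beta-2\beta/p .
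\]
There are three regimes, each with a rate exponent $r$:
\begin{itemize}
\item[(i)] dense: \quad $\rho>0$, \quad $r=2\alpha/(2\alpha+2\beta+1)$;
\item[(ii)] sparse: \quad $\rho<0$, \quad
$r=a/(a+\beta)=(2\alpha-2/p+1)/(2\alpha+2\beta-2/p+1)$;
\item[(iii)] critical: \quad $\rho=0$, \quad $r=a/(a+\beta)=1-p/2$.
\end{itemize}
Since $a>0$, the last two occur only when $p<2$ and $\beta>0$. In particular
$r<1$ in every case.

The constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ depend only on
$\alpha,\beta,p,\Xi_0,\Xi_1$ and the fixed tuning constants $\zeta,\nu$.

\begin{theorem}\label{thm:main}
Assume (\ref{eq:model}) and (\ref{eq:frame}) with $\beta\geq0$. Let
$0<p,q\leq\infty$, $\alpha>(1/p-1/2)_+$ and $C>0$, and put
\[
R(C,\epsilon)=C^{2(1-r)}\epsilon^{2r}\times
\begin{cases}
1&\mbox{if }\rho>0,\\
(1+\log(C/\epsilon))^{r}&\mbox{if }\rho<0,\\
(1+\log(C/\epsilon))^{r+(1-p/q)_+}&\mbox{if }\rho=0.
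\end{cases}
\]
There is $\epsilon^*=\epsilon^*(C,\alpha,\beta,p)>0$ such that, for
$0<\epsilon<\epsilon^*$,
\[
R(C,\epsilon)\ \lesssim\ R_N(\Besov,\epsilon)\ \leq
\sup_{\theta\in\Besov}\E_\theta\|\widehat\theta-\theta\|^2
\ \lesssim\ R(C,\epsilon).
\]
\end{theorem}

\begin{remark}
For $p<2$, \citet{JohnstoneP14} assume in addition that $\alpha+\beta>1/p$. Their
Remark 3.1 relaxes this condition by enlarging $j_\epsilon$. Theorem
\ref{thm:main} shows that neither the condition nor the modification is needed.
\end{remark}

Both halves of the proof express the rate through two levels. Let $s$ and $t$ be
the largest positive integers such that
\begin{equation}\label{eq:levels}
2^{as}\,2^{s/p}\epsilon_s\leq C,\qquad\qquad 2^{at}\sqrt t\,\epsilon_t\leq C.
\end{equation}
They exist for small $\epsilon$, and both are of order $\log(C/\epsilon)$. The
left sides grow by bounded factors from one level to the next, so both are
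$\asymp C$. Thus $2^{(\alpha+\beta+1/2)s}\asymp C/\epsilon$ and
$2^{(a+\beta)t}\asymp C/(\epsilon\sqrt t)$, and substitution gives
\begin{equation}\label{eq:rates}
R(C,\epsilon)\asymp
\begin{cases}
2^s\epsilon_s^2&\mbox{if }\rho>0,\\
t\,\epsilon_t^2&\mbox{if }\rho<0,\\
t^{1+(1-p/q)_+}\epsilon_t^2&\mbox{if }\rho=0.
\end{cases}
\end{equation}

\section{Upper bound for the risk}\label{sec:upper}

\textbf{Comparison with a fixed threshold.} \
We begin with one level.

\begin{proposition}\label{prop:upper}
In model (\ref{eq:one_level}), for every $\theta\in\mathbb{R}^n$ and $u\geq0$,
the estimator (\ref{eq:estimator}) satisfies
\begin{equation}\label{eq:oracle}
\E\|\widehat\theta-\theta\|^2\lesssim
\sum_{i=1}^n\min(\theta_i^2,u\epsilon^2)
+\epsilon^2\,\bar\nu ne^{-u}+\frac{\epsilon^2}{\bar\nu n^{2\beta}} .
\end{equation}
\end{proposition}

\begin{proof}
By scaling, take $\epsilon=1$. Let $S=\{i:\theta_i^2>u\}$ and
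\[
V=\max_J\Bigl\{\|z_J\|-\sqrt{\pen(J)/\zeta}\Bigr\}.
\]
The empty set is allowed, so $V\geq0$. Define $A,B\geq0$ by
\[
A^2=\|y_{S\setminus\widehat J}\|^2+\pen(\widehat J),\qquad
B=\|\theta_{S^c}\|+\sqrt{\pen(S)}+V.
\]
Cancelling the coordinates outside $S\cup\widehat J$ in (\ref{eq:optimality})
gives $A^2\leq\|y_{\widehat J\setminus S}\|^2+\pen(S)$. Therefore
\[
A\leq\|\theta_{S^c}\|+\|z_{\widehat J}\|+\sqrt{\pen(S)}\leq B+A/\sqrt\zeta,
\]
and $A\lesssim B$ because $\zeta>1$. Since
$\widehat\theta-\theta=z_{S\cup\widehat J}-y_{S\setminus\widehat J}
-\theta_{(S\cup\widehat J)^c}$, we get
\[
\|\widehat\theta-\theta\|\leq\|z_{\widehat J}\|+\|z_S\|+A+\|\theta_{S^c}\|
\leq2A+2B\lesssim B.
\]

It remains to bound $\E B^2$. Since $L_k>1$, and $\log x\leq u+xe^{-u}$ for all
$x>0$,
\[
\pen(k)\lesssim k\log(\bar\nu n/k)\leq uk+\bar\nu ne^{-u}.
\]
Also $\|\theta_{S^c}\|^2+u|S|=\sum_i\min(\theta_i^2,u)$. So
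$\|\theta_{S^c}\|^2+\pen(S)$ accounts for the first two terms of
(\ref{eq:oracle}).

We show that $\E V^2$ accounts for the third. If $|J|=k\geq1$, the covariance of
$z_J$ has eigenvalues at most $\xi$, so $\|z_J\|^2$ is stochastically dominated
by $\xi\chi_k^2$. For $v\geq1$, Chernoff's bound and $v\leq e^{v-1}$ give
\[
\Prob(\chi_k^2>kv^2)\leq v^ke^{-k(v^2-1)/2}\leq e^{-k(v-1)^2/2}.
\]
Take $v=1+\sqrt{2L_k}+x/\sqrt k$, with $x\geq0$, and sum over nonempty $J$:
\[
\Prob(V>\sqrt\xi\,x)\leq Me^{-x^2/2},\qquad
M=\sum_{k=1}^n\binom nke^{-kL_k}.
\]
Integration gives $\E V^2\leq2\xi M$. Finally, $\binom nk\leq(en/k)^k$ and
$\omega:=e/\nu^{1+2\beta}<1$, so
\[
M\leq\sum_{k=1}^n\Bigl[\frac{e}{\bar\nu^{1+2\beta}}
\Bigl(\frac kn\Bigr)^{2\beta}\Bigr]^k
\leq\frac{e}{\bar\nu n^{2\beta}}\sum_{k\geq1}k^{2\beta}\omega^{k-1}
\lesssim\frac1{\bar\nu n^{2\beta}} .
\]
In the middle step, $k-1$ of the $k$ factors were bounded by $\omega$.
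\end{proof}

\textbf{Summing over levels.} \
Fix an integer $\ell$ with $0\leq\ell\leq j_\epsilon$, and apply
(\ref{eq:oracle}) at level $j$ with $u=(2\beta+1)(j-\ell)_+$. By (\ref{eq:nu}),
$\nu_j\leq\nu[1+(j-\ell)_+]^2$. Hence the second terms add up to at most
\[
\nu\,2^\ell\epsilon_\ell^2\,\Bigl\{\sum_{i\leq0}2^{(2\beta+1)i}
+\sum_{i\geq1}(1+i)^2(2/e)^{(2\beta+1)i}\Bigr\}
\lesssim2^\ell\epsilon_\ell^2 .
\]
The third terms add up to $\epsilon^2\sum_j\nu_j^{-1}\lesssim
(1+j_\epsilon)\epsilon^2$, and level $0$ contributes at most $\Xi_1\epsilon^2$.
Thus, for every $\theta$,
\begin{equation}\label{eq:general}
\E_\theta\|\widehat\theta-\theta\|^2\lesssim
(1+j_\epsilon)\epsilon^2+2^\ell\epsilon_\ell^2
+\sum_{j>\ell}\sum_k\min\{\theta_{jk}^2,(j-\ell)\epsilon_j^2\}.
\end{equation}
As $r<1$, the first term is at most $R(C,\epsilon)$ for small $\epsilon$.

Now let $\theta\in\Besov$. If $p>2$, H\"older's inequality gives
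$\Besov\subset\Theta_{2,q}^\alpha(C)$, and the two bodies have the same dense
rate $R(C,\epsilon)$. We may therefore assume $p\leq2$. Write
$\|\theta_j\|_p=C2^{-aj}b_j$, so that $\|b\|_q\leq1$ and each $b_j\leq1$. From
$\min(x^2,\lambda^2)\leq|x|^p\lambda^{2-p}$ we obtain, for $u>0$,
\begin{equation}\label{eq:geometric}
\sum_k\min(\theta_{jk}^2,u\epsilon_j^2)\leq u^{1-p/2}\,b_j^p\,G_j,
\qquad G_j:=(C2^{-aj})^p\epsilon_j^{2-p}=G_0\,2^{-p\rho j}.
\end{equation}
The choice of $s$ and $t$ in (\ref{eq:levels}) gives $G_s\asymp2^s\epsilon_s^2$
and $t^{1-p/2}G_t\asymp t\epsilon_t^2$.

\textit{Dense regime:} \
Since $\alpha+\beta+1/2>1/2$, we have $s\leq j_\epsilon$ for small $\epsilon$.
Take $\ell=s$. By (\ref{eq:geometric}), the last two terms of (\ref{eq:general})
total at most
\[
2^s\epsilon_s^2+G_s\sum_{i\geq1}i^{1-p/2}\,2^{-p\rho i}\lesssim2^s\epsilon_s^2 .
\]

\textit{Sparse and critical regimes:} \
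Take $\ell=0$, so that the second term of (\ref{eq:general}) is $\epsilon^2$ and
is absorbed by the first. In the double sum use (\ref{eq:geometric}) for
$j\leq t$, and $\|\theta_j\|\leq\|\theta_j\|_p$ for $j>t$. This bounds it by
\[
t^{1-p/2}\sum_{j=1}^tb_j^p\,G_j+C^2\sum_{j>t}2^{-2aj}
\lesssim t\epsilon_t^2\,\Bigl\{\sum_{j=1}^tb_j^p\,2^{p\rho(t-j)}+1\Bigr\}.
\]
If $\rho<0$, the sum in braces is bounded by a convergent geometric series. If
$\rho=0$, it is at most $t^{(1-p/q)_+}$, because $\|b\|_q\leq1$.

In view of (\ref{eq:rates}), this proves the upper bound in Theorem
\ref{thm:main}.

\section{Lower bound for the risk}\label{sec:lower}

\textbf{Shifting one coordinate.} \
By (\ref{eq:frame}), $\operatorname{Cov}(z)-\Xi_0I$ is nonnegative definite. We
may thus realize the noise as $z=\sqrt{\Xi_0}\,w+z'$, where $w$ has i.i.d.\
$N(0,1)$ entries and $z'$ is a Gaussian sequence independent of $w$. Let $i$ be a
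coordinate at level $j$, and $e_i$ the corresponding unit vector. Adding
$h=v\sqrt{\Xi_0}\,\epsilon_j$ to that coordinate of $\theta$ has the same effect
on $y$ as adding $v$ to $w_i$. So for any bounded real statistic $T=T(y)$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:shift}
(\E_{\theta+he_i}T)^2=\bigl(\E_\theta\bigl[Te^{vw_i-v^2/2}\bigr]\bigr)^2
\leq e^{v^2}\,\E_\theta T^2 .
\end{equation}

\textbf{A bound for all regimes.} \
We use (\ref{eq:shift}) to hide one spike in each of many blocks of coordinates.

\begin{proposition}\label{prop:lower}
Let $d\geq1$ be an integer and $\mathcal J$ a finite set of levels. Suppose that
integers $k_j$, $j\in\mathcal J$, satisfy
\begin{equation}\label{eq:feasible}
1\leq k_j\leq2^{j-d},\qquad
\bigl\|\bigl(2^{aj}k_j^{1/p}\sqrt d\,\epsilon_j\bigr)_{j\in\mathcal J}\bigr\|_q
\leq C.
\end{equation}
Then
\[
R_N(\Besov,\epsilon)\geq\frac{\Xi_0}{144}\,d\sum_{j\in\mathcal J}k_j\epsilon_j^2 .
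\]
\end{proposition}

\begin{proof}
At each level $j\in\mathcal J$, fix $k_j$ disjoint blocks of $2^d$ coordinates.
Independently in each block, choose one coordinate uniformly at random and give
it the value $h_j=\frac12\sqrt{\Xi_0d}\,\epsilon_j$. Set all other coordinates to
zero. By (\ref{eq:feasible}), this prior is supported on $\Besov$. Since the loss
adds over blocks, it suffices to show that any estimator $\widetilde\theta$ has
average risk at least $h_j^2/36$ on each block $Q$ at level $j$.

Condition on the spikes outside $Q$. The parameter is then $\theta^0+h_je_i$,
where $\theta^0$ is fixed and vanishes on $Q$, and $i$ is uniform on $Q$. Write
$\E_i$ for expectation under this parameter, and $\E_0$ for expectation under
$\theta^0$. Let $T$ be the Euclidean projection of $\widetilde\theta_Q/h_j$ onto
the unit ball of $\mathbb{R}^Q$. This ball is convex and contains $e_i$, so
\[
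\|\widetilde\theta_Q-h_je_i\|^2\geq h_j^2\|T-e_i\|^2\geq h_j^2(1-T_i)^2 .
\]
By (\ref{eq:shift}) with $v^2=d/4$,
\[
\Bigl(2^{-d}\sum_{i\in Q}\E_iT_i\Bigr)^2
\leq2^{-d}\sum_{i\in Q}(\E_iT_i)^2
\leq\Bigl(\frac{e^{1/4}}2\Bigr)^d\,\E_0\|T\|^2
\leq\frac{e^{1/4}}2<\Bigl(\frac56\Bigr)^2 .
\]
Jensen's inequality now gives
$2^{-d}\sum_{i\in Q}\E_i(1-T_i)^2\geq(1-5/6)^2=1/36$, as required.
\end{proof}

It remains to choose $d$, $\mathcal J$ and $k_j$.

\textit{Dense regime:} \
Take $d=1$, $\mathcal J=\{s\}$ and $k_s=2^{s-1}$. Then (\ref{eq:levels}) implies
(\ref{eq:feasible}), and $R_N\gtrsim2^s\epsilon_s^2$.

\textit{Sparse regime, and critical regime with $q\leq p$:} \
Take $d=t$, $\mathcal J=\{t\}$ and $k_t=1$. Again (\ref{eq:levels}) implies
(\ref{eq:feasible}), and $R_N\gtrsim t\epsilon_t^2$.

\textit{Critical regime with $q>p$:} \
Here $a+\beta=2\beta/p$ and $\beta>0$. With $m=\lfloor t/(8\beta+4)\rfloor$, take
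\[
d=\lfloor t/2\rfloor,\qquad\mathcal J=\{j:m<t-j\leq2m\},\qquad
k_j=\bigl\lfloor t^{-p/q}\,2^{2\beta(t-j)}\bigr\rfloor .
\]
For small $\epsilon$ we have $m\asymp d\asymp t$, and the number inside the last
floor is at least $2^{2\beta m}/t\geq1$. Hence $k_j\geq1$ and
$k_j\epsilon_j^2\geq\frac12t^{-p/q}\epsilon_t^2$. Since
$(2\beta+1)(t-j)\leq t/2$ on $\mathcal J$, we also have
$k_j2^d\leq2^{2\beta(t-j)+t/2}\leq2^j$. By (\ref{eq:levels}),
\[
2^{aj}k_j^{1/p}\sqrt d\,\epsilon_j
\leq t^{-1/q}\,2^{(a+\beta)(t-j)}\,2^{aj}\sqrt t\,\epsilon_j
=t^{-1/q}\,2^{at}\sqrt t\,\epsilon_t\leq t^{-1/q}C .
\]
As $|\mathcal J|=m\leq t$, condition (\ref{eq:feasible}) holds. Therefore
\[
R_N\gtrsim d\,m\,t^{-p/q}\epsilon_t^2\asymp t^{2-p/q}\epsilon_t^2 .
\]

These three bounds agree with (\ref{eq:rates}), and Theorem \ref{thm:main} is
proved. \qed

\begin{thebibliography}{14}

\bibitem[{Birg\'e \& Massart(2001)}]{BirgeM01}
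Birg\'e, L \& Massart, P (2001), `Gaussian model selection,' \emph{Journal of the
European Mathematical Society}, \textbf{3}, pp. 203--268.

\bibitem[{Brown \& Low(1996)}]{BrownL96}
Brown, LD \& Low, MG (1996), `A constrained risk inequality with applications to
nonparametric functional estimation,' \emph{Annals of Statistics}, \textbf{24},
pp. 2524--2535.

\bibitem[{Cai(2002)}]{Cai02}
Cai, TT (2002), `On adaptive wavelet estimation of a derivative and other related
linear inverse problems,' \emph{Journal of Statistical Planning and Inference},
\textbf{108}, pp. 329--349.

\bibitem[{Cavalier \& Raimondo(2007)}]{CavalierR07}
Cavalier, L \& Raimondo, M (2007), `Wavelet deconvolution with noisy
eigenvalues,' \emph{IEEE Transactions on Signal Processing}, \textbf{55}, pp.
2414--2424.

\bibitem[{Chapman \& Robbins(1951)}]{ChapmanR51}
Chapman, DG \& Robbins, H (1951), `Minimum variance estimation without regularity
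assumptions,' \emph{Annals of Mathematical Statistics}, \textbf{22}, pp.
581--586.

\bibitem[{Delyon \& Juditsky(1996)}]{DelyonJ96}
Delyon, B \& Juditsky, A (1996), `On minimax wavelet estimators,' \emph{Applied
and Computational Harmonic Analysis}, \textbf{3}, pp. 215--228.

\bibitem[{Donoho(1995)}]{Donoho95}
Donoho, DL (1995), `Nonlinear solution of linear inverse problems by
wavelet-vaguelette decomposition,' \emph{Applied and Computational Harmonic
Analysis}, \textbf{2}, pp. 101--126.

\bibitem[{Donoho et~al.(1997)}]{DonohoJKP97}
Donoho, DL, Johnstone, IM, Kerkyacharian, G \& Picard, D (1997), `Universal near
minimaxity of wavelet shrinkage,' in \emph{Festschrift for Lucien Le Cam},
Springer-Verlag, pp. 183--218.

\bibitem[{Johnstone(2013)}]{Johnstone2013}
Johnstone, IM (2013), \emph{Gaussian Estimation: Sequence and Wavelet Models},
book manuscript, Stanford University.

\bibitem[{Johnstone et~al.(2004)}]{JohnstoneKPR04}
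Johnstone, IM, Kerkyacharian, G, Picard, D \& Raimondo, M (2004), `Wavelet
deconvolution in a periodic setting,' \emph{Journal of the Royal Statistical
Society, Series B}, \textbf{66}, pp. 547--573.

\bibitem[{Johnstone \& Paul(2014)}]{JohnstoneP14}
Johnstone, IM \& Paul, D (2014), `Adaptation in some linear inverse problems,'
\emph{Stat}, \textbf{3}, pp. 187--199; arXiv:1310.7149.

\bibitem[{Massart \& Rivoirard(2025)}]{MassartR25}
Massart, P \& Rivoirard, V (2025), `Concentration inequalities and cut-off
phenomena for penalized model selection within a basic Rademacher framework,'
arXiv:2504.17559.

\bibitem[{Mukherjee \& Johnstone(2015)}]{MukherjeeJ15}
Mukherjee, G \& Johnstone, IM (2015), `Exact minimax estimation of the predictive
density in sparse Gaussian models,' \emph{Annals of Statistics}, \textbf{43}, pp.
937--961; arXiv:1211.2071.

\bibitem[{Willer(2005)}]{Willer05}
Willer, T (2005), `Deconvolution in white noise with a random blurring function,'
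arXiv:math/0505142.

\end{thebibliography}

\end{document}
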